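\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\autocorr}{autocorr}
\DeclareMathOperator{\irr}{irr}

\title[Self-correspondences: short proofs]{Self-correspondences of hypersurfaces and hyperelliptic curves: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

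\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lazarsfeld and Martin describing the minimal self-correspondences of a very general hypersurface of degree $d\ge 2n+2$ in $\PP^{n+1}$. The central step is reduced to the linear independence of the eigenspaces of a matrix. We also give an elementary proof, for all genera $g\ge 2$, of their classification of the hyperelliptic curves in the square of a very general hyperelliptic curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{LM2}, a sequel to \cite{LM1}, Lazarsfeld and Martin took up a proposal of Ellenberg to measure how far a variety is from having a non-trivial birational automorphism. The purpose of this note is to give simpler proofs of the two theorems announced in their introduction.

A \emph{self-correspondence} of a smooth projective $n$-fold $X$ is an irreducible $n$-dimensional subvariety $Z\subseteq X\times X$ for which both projections
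\[
\xymatrix{ & Z\ar[dl]_a\ar[dr]^b \\ X && X}
\]
are dominant. The \emph{auto-correspondence degree} $\autocorr(X)$ is the least value of $\deg(a)\cdot\deg(b)$ among all $Z$ other than the diagonal $\Delta$. If $X\dra\PP^n$ has degree $\delta\ge2$, then the pairs of distinct points in its general fibers sweep out finitely many self-correspondences, of total degree $\delta-1$ over either factor. Their union is said to be \emph{residual to the diagonal in the fiber square} of the map. Writing $\irr(X)$ for the least degree of a dominant map $X\dra \PP^n$, we get
\begin{equation}\label{upper}
\autocorr(X)\ \le\ (\irr(X)-1)^2
\end{equation}
whenever $X$ is not rational.

The main theorem is the following.

\begin{theoremalpha}[{\cite[Theorem B]{LM2}}]\label{ThmA}
For a very general hypersurface $X\subseteq\PP^{n+1}$ of degree $d\ge 2n+2$, one has
\[
\autocorr(X)\ =\ (d-2)^2\ =\ (\irr(X)-1)^2 .
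\]
Every self-correspondence attaining the minimum is residual to the diagonal in the fiber square of the projection from a point of $X$.
\end{theoremalpha}

We will in fact describe all $Z$ with $\deg(b)\le d-2$, with no hypothesis on $\deg(a)$; see Theorem~\ref{onesided}. The equality $\irr(X)=d-1$, which is due to \cite{BDELU}, comes out of the argument and is not used in it.

Our starting point is that of \cite{LM2}, and it goes back to Bastianelli, Cortini and De Poi \cite{BCD}. When $\deg(b)$ is small, the fiber of $b$ over a general point $y$ lies on a line $\ell_y$, and the problem is to account for the other points of $X\cap\ell_y$. The main difficulty is to prevent $e$ of them from sweeping out a subvariety $S\subseteq X$ of dimension $0<s<n$. The known argument appears in closely related forms in \cite{BDELU,Yang,LM1} and is invoked in \cite{LM2}. It plays two estimates against each other. A computation with the ramification divisor of the family of lines gives $e(n-s)\le n$, while the point-separation properties of canonical forms on $S$ give $e\ge d-2n+s$.

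We need neither estimate. The directions in which $y$ can move while one of the $e$ points stays fixed are eigenvectors of a single matrix, and different points give different eigenvalues. It follows at once that \emph{every} non-zero canonical form on $S$ has non-zero trace on $X$, whatever the value of $e$. This is impossible, since $H^{s,0}(X)=0$. Viewing focal points as eigenvalues is classical (see \cite{AF,DM}), but as far as we know this application to traces is new.

It then remains only to bound the multiplicity of $y$ in $X\cdot\ell_y$, and one explicit example does this. The example replaces the analysis in \cite{LM2} of the cohomological action of the incidence cycle. It also avoids the comparison made there between $\ell_y$ and the line spanned by a fiber of $a$, which requires $\deg(a)$ to be small as well.

The second theorem answers a question of Rhyd.

\begin{theoremalpha}[{\cite[Theorem C]{LM2}}]\label{ThmB}
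Let $X$ be a very general hyperelliptic curve of genus $g\ge2$, and let $Z\subseteq X\times X$ be an irreducible curve with hyperelliptic normalization. Then $Z$ is a fiber of one of the projections, the diagonal, or the graph of the hyperelliptic involution. In particular, its Abel--Jacobi image lies in a translate of a proper subtorus of $J(X)\times J(X)$.
\end{theoremalpha}

For $g\ge3$, the proof in \cite{LM2} specializes to Jacobians with an elliptic factor, using a density theorem of Colombo and Pirola \cite{CP} and Pirola's rigidity theorem \cite{Pirola}. For $g=2$ it refers to Schoen \cite{Schoen}. We keep the idea of exploiting rigidity, but obtain it in every genus by moving one branch point and writing down one $2$-form, in the spirit of \cite{Mumford,Voisin}.

We do not revisit the result of \cite{LM2} on general curves (Proposition A there), or the supplementary classification in Theorem 4 of that paper. All varieties are defined over $\CC$.

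\section{Preliminaries}\label{prelim}

In this section and the next, $X\subseteq\PP^{n+1}$ is a very general hypersurface of degree $d\ge 2n+2$, so that $K_X=\OO_X(d-n-2)$. The three lemmas below are known, and the earlier proof also relies on them. We include their proofs to make clear what is being used.

By a \emph{multisection} we mean an irreducible $n$-dimensional subvariety $R\subseteq X\times X$ dominating the second factor, say with degree $e$. Its fiber over a general point $y$ is a set $R_y=\{x_1(y),\dots,x_e(y)\}\subseteq X$, where the $x_j$ are holomorphic maps defined near $y$. Let $S$ be the image of $R$ in the first factor, and let $\omega$ be a holomorphic $p$-form on a desingularization of $S$. Then
\[
x_1^*\omega+\dots+x_e^*\omega
\]
is the local expression of a global holomorphic $p$-form on $X$, the \emph{trace} of $\omega$ (see \cite{Mumford}).

A non-empty finite set $\Gamma\subseteq\PP^{n+1}$ satisfies the Cayley--Bacharach condition $\mathrm{CB}(k)$ if any homogeneous polynomial of degree $k$ vanishing at all but one of its points vanishes on all of $\Gamma$.

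\begin{lemma}[{\cite[\S2]{BCD}}]\label{CB}
If\/ $\Gamma$ satisfies $\mathrm{CB}(k)$, then $\#\Gamma\ge k+2$. If in addition $\#\Gamma\le 2k+1$, then $\Gamma$ lies on a line.
\end{lemma}

\begin{proof}
A product of $k$ linear forms separates a point from any $k$ others, which gives the first assertion. The second is vacuous for $k=0$, and we proceed by induction. Let $L$ be a line containing as many points of $\Gamma$ as possible, and suppose that $\Gamma'=\Gamma\setminus L$ is non-empty. Multiplying by the equation of a general hyperplane through $L$ shows that $\Gamma'$ satisfies $\mathrm{CB}(k-1)$. Since $\#\Gamma'\le 2k-1$, it consists of at least $k+1$ collinear points. By maximality $L$ also contains at least $k+1$ points of $\Gamma$, so $\#\Gamma\ge 2k+2$, a contradiction.
\end{proof}

\begin{lemma}[cf.\ \cite{LM2}]\label{Gamma}
Let $Z\ne\Delta$ be a self-correspondence of $X$. For one of the two choices $\Gamma_y=Z_y$ or $\Gamma_y=Z_y\cup\{y\}$, the set $\Gamma_y$ satisfies $\mathrm{CB}(d-n-2)$ for general $y$. In particular,
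\[
\#\Gamma_y\ \ge\ d-n\qquad\text{and}\qquad \deg(b)\ \ge\ d-n-1\ >\ n .
\]
\end{lemma}

\begin{proof}
We use the standard monodromy theorem for the family of all smooth hypersurfaces of degree $d$. In our range it says that the Zariski closure of the monodromy group on $H^n_{\rm prim}(X,\CC)$ contains the symplectic group ($n$ odd) or special orthogonal group ($n$ even) of the intersection form; see \cite{Beauville} and \cite[\S10.3]{PS}. These groups are connected and act irreducibly, so every subgroup of finite index in the monodromy group acts irreducibly.

As $X$ is very general, $Z$ spreads out over a generically finite cover of the space of hypersurfaces. The endomorphism that it induces on the direct summand $H^n_{\rm prim}(X,\CC)$ of $H^n(X,\CC)$ therefore commutes with a subgroup of finite index. By Schur's lemma it is a scalar $c$. For $\omega\in H^0(X,K_X)$ this means that
\[
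x_1^*\omega+\dots+x_{\deg(b)}^*\omega\ =\ c\,\omega .
\]
At a general point $y$, each $x_j$ is a local isomorphism and $x_j(y)\neq y$. So we may take $\Gamma_y=Z_y$ if $c=0$, and $\Gamma_y=Z_y\cup\{y\}$ if $c\ne0$. The inequalities follow from Lemma~\ref{CB}.
\end{proof}

\begin{lemma}[Ein \cite{Ein}]\label{Ein}
If $S\subseteq X$ is an irreducible subvariety of dimension $0<s<n$, then a desingularization $S'$ of $S$ carries a non-zero holomorphic $s$-form.
\end{lemma}

\begin{proof}
We recall the argument of Voisin \cite{Voisin}. Let $V$ be the space of homogeneous polynomials of degree $d$, and let $\cX\subseteq\PP^{n+1}\times V$ be the universal hypersurface. Then $T_{\cX}(1)|_X$ is globally generated. Indeed, the vector fields coming from the action of $\mathrm{GL}_{n+2}$ on $\cX$ generate the quotient $T_{\PP^{n+1}}|_X$ of $T_\cX|_X$. The kernel at $x$ consists of the polynomials vanishing at $x$, and it is spanned by the values of the twisted vector fields
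\[
x\ \longmapsto\ Q\cdot\bigl(L'(x)L-L(x)L'\bigr),\qquad \deg Q=d-1,\quad \deg L=\deg L'=1 .
\]

Since $X$ is very general, $S'\to X$ is a fiber of a map $\cS\to\cX$, with $\cS$ smooth over an analytic open subset of $V$. At a general point of $S'$ this map is an immersion of codimension $n-s$. Choose $n-s$ sections of $T_\cX(1)|_X$ spanning its normal space there. Contract them with a section of $K_\cX(s-n)|_X=\OO_X(d-2n-2+s)$ that does not vanish at that point. The result pulls back to a non-zero section of $K_\cS|_{S'}\cong K_{S'}$.
\end{proof}

\section{Proof of Theorem~\ref{ThmA}}\label{hyp}

We will establish the following more precise statement, which contains \cite[Theorem 3]{LM2}.

\begin{theorem}\label{onesided}
Let $Z\neq\Delta$ be a self-correspondence of $X$ with $\deg(b)\le d-2$. Then $\deg(b)=d-2$, the general fiber $Z_y$ lies on a line $\ell_y$, and one of the following holds:
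\begin{enumerate}
\item[(i)] $X\cdot\ell_y=Z_y+y+x_0$, for a point $x_0\in X$ independent of $y$;
\item[(ii)] $X\cdot \ell_y=Z_y+2y$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ThmA}, granting Theorem~\ref{onesided}]
Applying Theorem~\ref{onesided} to $Z$ and to its transpose gives $\deg(a),\deg(b)\ge d-2$ for every $Z\ne\Delta$. Projection from a point of $X$ has degree $d-1$, and $X$ is not rational. So \eqref{upper} yields
\[
(d-2)^2\ \le\ \autocorr(X)\ \le\ (\irr(X)-1)^2\ \le\ (d-2)^2 .
\]
Suppose now that $Z$ attains the minimum, so that $\deg(a)=\deg(b)=d-2$, and let $(x,y)\in Z$ be general. In both (i) and (ii), the line joining $x$ and $y$ is $\ell_y$, and it is transverse to $X$ at $x$. The same statement for the transpose shows that it is transverse at $y$. This excludes (ii). Finally, (i) says that $Z_y\cup\{y\}$ is a fiber of the projection from $x_0$.
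\end{proof}

Theorem~\ref{onesided} rests on two lemmas about families of lines $\{\ell_y\}$, by which we mean rational maps $y\mapsto \ell_y$ from $X$ to the Grassmannian of lines in $\PP^{n+1}$.

\begin{lemma}\label{key}
Suppose that the lines $\ell_y$ sweep out a dense subset of\/ $\PP^{n+1}$, and let $R$ be a multisection with $R_y\subseteq \ell_y$ for general $y$. Then the image $S$ of $R$ in the first factor is either a point or all of $X$.
\end{lemma}

\begin{proof}
Assume that $s=\dim S$ satisfies $0<s<n$. Fix a general point $y$, let $x_1,\dots,x_e$ be the local branches of $R$, and put
\[
K_j\ =\ \ker(dx_j)\ \subseteq\ T_yX .
\]
By generic smoothness, $\dim K_j=n-s>0$. We claim that the sum of the $K_j$ is direct.

The total space of the family of lines is an $(n+1)$-fold dominating $\PP^{n+1}$. Hence its map to $\PP^{n+1}$ is \'etale at a general point $z\in\ell_y$, which we take outside $R_y$. Take a hyperplane meeting $\ell_y$ only at $z$ as the hyperplane at infinity. In suitable affine coordinates $(t,w)\in\CC\times\CC^n$, the nearby lines of the family have equations
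\[
w\ =\ p+t\,q,
\]
where $p$ and $q$ are $\CC^n$-valued holomorphic functions on $X$ near $y$. The slope $q$ records the point at infinity of the line, so \'etaleness at $z$ means that $dq$ is invertible at $y$.

Now write $x_j=(t_j,\ p+t_jq)$. If $v\in K_j$, then $dt_j(v)=0$, and therefore
\[
dp(v)+t_j(y)\,dq(v)\ =\ 0 .
\]
Thus $K_j$ lies in the eigenspace of $-(dq)^{-1}dp$ for the eigenvalue $t_j(y)$. These eigenvalues are distinct, being the coordinates of distinct points of $\ell_y$. This proves the claim.

We can therefore choose a complement $W$ to $K_1$ in $T_yX$ that contains $K_2,\dots,K_e$. It has dimension $s$, and $dx_j|_W$ is injective for $j=1$ and for no other $j$. Let $\omega$ be a non-zero $s$-form as in Lemma~\ref{Ein}. Since $y$ is general, $\omega$ does not vanish at $x_1(y)$, and so
\[
(x_1^*\omega+\dots+x_e^*\omega)|_W\ =\ (x_1^*\omega)|_W\ \ne\ 0 .
\]
The trace of $\omega$ is then a non-zero holomorphic $s$-form on $X$. But $H^{s,0}(X)=0$ by the Lefschetz hyperplane theorem.
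\end{proof}

\begin{lemma}\label{contact}
There is no family of lines such that, for general $y$, the line $\ell_y$ meets $X$ at $y$ with multiplicity at least $3$.
\end{lemma}

\begin{proof}
Let $F\in\CC[z_0,\dots,z_n]$ be an affine equation of $X$, and put $A=\CC[z_0,\dots,z_n]/(F)$. After clearing denominators, the direction of $\ell_y$ would be a non-zero solution $v\in A^{n+1}$ of
\begin{equation}\label{asym}
\sum_i \frac{\partial F}{\partial z_i}\,v_i\ =\ 0,\qquad
\sum_{i,j}\frac{\partial^2F}{\partial z_i\partial z_j}\,v_iv_j\ =\ 0 .
\end{equation}
As $F$ ranges over all polynomials of degree exactly $d$, the polynomials of degree at most $N$, taken modulo $F$, form a vector bundle. The equations \eqref{asym} are homogeneous in $v$, so having a non-zero solution of degree at most $N$ is a Zariski-closed condition on $F$. There are countably many such conditions. Hence it suffices to find one $F$ of degree $d$ for which \eqref{asym} has no non-zero solution.

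Take $F=z_0-\sum_{i=1}^n(z_i^3+z_i^d)$, recalling that $d\ge4$. Then $A=\CC[z_1,\dots,z_n]$, and the second equation reads
\[
\sum_{i=1}^n\bigl(6z_i+d(d-1)z_i^{d-2}\bigr)\,v_i^2\ =\ 0 .
\]
If $v_i\neq0$, the lexicographically smallest monomial of the $i$th summand is $z_i$ times a square. These monomials are different for different $i$, so the least of them cannot cancel. Hence $v_1=\dots=v_n=0$, and the first equation gives $v_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{onesided}]
The set $\Gamma_y$ of Lemma~\ref{Gamma} has at most $d-1\le 2(d-n-2)+1$ points. By Lemma~\ref{CB} it spans a line $\ell_y$. The closure of the union of these lines is irreducible, and it contains $X$ because $a$ is dominant. Since $K_X$ is effective, $X$ is not covered by lines. So the $\ell_y$ sweep out a dense subset of $\PP^{n+1}$.

The effective divisor $X\cdot\ell_y-\Gamma_y$ on $\ell_y$ has degree at most $n$, so its points sweep out finitely many multisections of degree at most $n$. By Lemma~\ref{key}, each of these either has the form $\{x_0\}\times X$ or is a self-correspondence. In the latter case it is the diagonal, by the last inequality of Lemma~\ref{Gamma}. Consequently
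\[
X\cdot\ell_y\ =\ Z_y+m\,y+E,
\]
where $m\ge0$ and $E$ is an effective zero-cycle independent of $y$. The hypothesis $\deg(b)\le d-2$ says that $m+\deg E\ge2$.

If $E$ contains a point $x_0$, then $\ell_y$ is a general line through $x_0$. Such a line meets $X$ transversally and misses any other given point. Hence $E=x_0$ and $m=1$, which is (i). If $E=0$, then $m=2$ by Lemma~\ref{contact}, which is (ii).
\end{proof}

\begin{remark}
Case (ii) occurs, already for the tangent lines to a plane curve; compare \cite[Remark 1]{LM2}. This is why both projections are needed to identify the minimal correspondences.
\end{remark}

\section{Proof of Theorem~\ref{ThmB}}\label{curves}

Given distinct complex numbers $u=(e_1,\dots,e_{2g+2})$, let $X_u$ be the smooth projective curve with affine equation
\[
w^2\ =\ P_u(x)\ =\ \prod_j(x-e_j),
\]
and let $\cX$ now denote the total space of this family. Suppose that a smooth hyperelliptic curve, with involution $\iota$, maps onto $X_u$. The pullbacks of $dx/w$ and $x\,dx/w$ are holomorphic, hence anti-invariant under $\iota$. So the pullback of $x$ is invariant, and that of $w$ is anti-invariant.

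We will deduce Theorem~\ref{ThmB} from the following rigidity statement.

\begin{proposition}\label{rigid}
Let $U$ be a polydisc in the space of parameters $u$, and let $\cZ\to U$ be a smooth family of hyperelliptic curves $Z_u$. Suppose given two maps $f_i=(x_i,w_i)\colon\cZ\to\cX$ over $U$, for $i=1,2$, which are non-constant on the fibers. Then the curve
\[
C_u\ =\ (x_1,x_2)(Z_u)\ \subseteq\ \PP^1\times\PP^1
\]
does not depend on $u$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{ThmB}, granting Proposition~\ref{rigid}]
We may assume that $Z$ dominates both factors. Hyperelliptic curves equipped with two non-constant maps to some $X_u$ are parametrized by countably many varieties. After stratifying, each of these is either smooth or non-dominant over the space of parameters $u$. Since $X$ is very general, the normalization of $Z$ therefore belongs to a family as in the proposition. Write $C$ for the constant curve $C_u$.

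If $C$ is the diagonal of $\PP^1\times\PP^1$, then $x_1=x_2$ and $w_1=\pm w_2$. So $Z$ is the diagonal or the graph of the hyperelliptic involution.

Suppose that $C$ is not the diagonal, and choose $u\in U$ general with respect to $C$. Then no point $(e_j,e_k)$ lies on $C$, and no $e_j$ is a branch value of $x_1$ or $x_2$ on the normalization $C'$ of $C$. The function $P_u(x_1)P_u(x_2)$ thus has at least $2(2g+2)\ge 12$ simple zeros on $C'$. By Riemann--Hurwitz, its square root defines an irreducible double cover of $C'$ of positive genus. But on $Z_u$ this function has the $\iota$-invariant square root $w_1w_2$. The double cover is therefore dominated by $Z_u/\iota\cong\PP^1$, a contradiction.

For the last assertion, the curves in the list map into translates of the two factors, the diagonal and the anti-diagonal of $J(X)\times J(X)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
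It is enough to let one branch point $e=e_j$ move in a disc $D$, keeping the others fixed. Restricted to $D$, the families $\cX$ and $\cZ$ are smooth surfaces. The point is that
\[
\theta\ =\ \frac{(x-e)\,dx}{w}
\]
is a holomorphic $1$-form on the \emph{surface} $\cX$. There are three places to check.
\begin{itemize}
\item Along the moving branch point, $x-e$ is $w^2$ times a unit, so $(x-e)/w$ is holomorphic.
\item Along a fixed branch point $e_k$, the function $x-e_k$ is $w^2$ times a unit, so $dx/w=d(x-e_k)/w$ is holomorphic.
\item At infinity, with $\xi=1/x$, the form $\theta$ is a unit times $\xi^{g-2}d\xi$, and $g\ge2$.
\end{itemize}

The forms $f_1^*\theta$ and $f_2^*\theta$ are anti-invariant under $\iota$. Hence
\[
f_1^*\theta\wedge f_2^*\theta\ =\ \frac{(x_1-e)(x_2-e)}{w_1w_2}\;dx_1\wedge dx_2
\]
is invariant, and it descends to a holomorphic $2$-form on $\cZ/\iota$. This quotient is a $\PP^1$-bundle over $D$. Its canonical bundle has degree $-2$ on the fibers, so the form vanishes.

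Thus $dx_1\wedge dx_2=0$ on $\cZ$. Near a general point of any fiber, $(x_1,e)$ are local coordinates on $\cZ$, and the vanishing says that $x_2$ is a function of $x_1$ alone. The irreducible curves $C_u$ for nearby values of $e$ then share an open subset, and so they coincide.
\end{proof}

\end{document}
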